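\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Rigorous bounds on the stiffness and the transition temperature of two-dimensional $\bm{XY}$ and $\bm{|\varphi|^4}$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Renormalization group treatments of the Berezinskii-Kosterlitz-Thouless (BKT) transition often integrate out short-distance fluctuations first and then insert the reduced stiffness into the vortex theory. The error of this procedure is not controlled. We replace it by a chain of exact inequalities with no adjustable parameter. For the lattice $XY$ and $|\varphi|^4$ models we obtain closed-form bounds on the stiffness and on the anomalous dimension $\eta$ at all couplings. For the square-lattice $XY$ model we then integrate out one sublattice exactly and prove that $\eta>1/4$ for all $T\ge1.02\,J$. Together with the recent proof that $\eta=1/4$ at the transition, this gives $T_\text{BKT}<1.02\,J$. The previous rigorous bound, due to Aizenman and Simon in 1980, is $1.135\,J$, and the numerical value is $0.893\,J$. All constants can be checked by hand.
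\end{abstract}

\maketitle

\section{Introduction}

Helium films \cite{Bishop}, Josephson arrays \cite{Resnick} and planar atomic gases \cite{Hadzibabic} lose their phase coherence through the unbinding of vortices. The theory of Berezinskii, Kosterlitz and Thouless \cite{Berezinskii,KT} fixes the universal features of this transition, notably the anomalous dimension $\eta=1/4$ and the jump $2/\pi$ of the reduced stiffness \cite{NK}. It does not fix the transition temperature, which depends on how amplitude fluctuations, anharmonic spin waves and tightly bound vortex pairs weaken the stiffness.

Many works have used the functional renormalization group (FRG) to describe this physics \cite{GW,JDD,JM,Krieg,Maccari,Rabahi}. Our starting point is the scheme of Defenu, Trombettoni, N\'andori and Enss \cite{DTNE}. They separate amplitude and phase, integrate over the amplitude, and use the resulting stiffness as the initial condition of the BKT flow. For the square-lattice $XY$ model their four prescriptions give $T_\text{BKT}/J=1.19$, $1.00$, $0.96$ and $0.94$. The last value, which they prefer, requires tuning a mapping parameter to the low-temperature stiffness. Monte Carlo and tensor network calculations give $0.8929$ \cite{Hasenbusch,Jha}. Neither the decoupling nor the truncation comes with an error bound, and even the sign of the error is not known in advance.

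On the rigorous side, the existence of the transition is established \cite{FS,vEL,AHPS}, and a recent preprint proves that $\eta=1/4$ at the critical point of the $XY$ model \cite{OpenAI}. Much less is known about its location. To our knowledge the best upper bound is still that of Aizenman and Simon \cite{AS},
\begin{align}
T_\text{BKT}\le J/\ln(1+\sqrt2)\simeq1.1346\,J. \label{eq:AS}
\end{align}
The Lieb-Rivasseau inequality \cite{Lieb} gives a convergent sequence of bounds in principle, but we know of no evaluation of it that improves on \eqref{eq:AS}.

In this work we turn the two-step strategy into a proof. The first step is an exact integration over half of the spins. The second is an inequality between the stiffness of the resulting model and $\eta$. Our main result is
\begin{align}
T_\text{BKT}<1.02\,J, \label{eq:main}
\end{align}
which removes nearly half of the distance between \eqref{eq:AS} and the numerical value. A simpler version of the argument treats the $XY$ and $|\varphi|^4$ models together, at every coupling.

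The result has three limitations. It is one-sided, and it is further from $0.8929$ than the best uncontrolled estimates. The step from $\eta>1/4$ to \eqref{eq:main} uses Ref.~\cite{OpenAI}, although nothing else here does. For the $|\varphi|^4$ model we bound the stiffness and $\eta$, but not the critical point.

Section~\ref{sec:models} introduces the models and the known results we need. Section~\ref{sec:map} maps the $XY$ model onto a theory of a local field with fluctuating amplitude. Section~\ref{sec:AP} derives the inequalities that control the fluctuations, Sec.~\ref{sec:res} applies them to both models, and Sec.~\ref{sec:concl} concludes. Two appendices contain the technical estimates.

\section{The models and discussion of previous results}
\label{sec:models}

\subsection{The $\bm{XY}$ and $\bm{|\varphi|^4}$ models in $\bm{2d}$}

We write $\varphi_i=\sqrt{\rho_i}\,e^{i\theta_i}$ on the sites of the square lattice and $\theta_{ij}=\theta_i-\theta_j$. Both models have the weight
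\begin{align}
\exp\Big(\sum_{\langle ij\rangle}\sqrt{\rho_i\rho_j}\cos\theta_{ij}\Big)\prod_i\nu(d\rho_i)\,d\theta_i . \label{eq:weight}
\end{align}
In the $XY$ model $\nu$ is concentrated at $\rho=\beta\equiv J/T$. The $|\varphi|^4$ model has the action
\begin{align}
S=\frac12\sum_{\langle ij\rangle}|\varphi_i-\varphi_j|^2+\sum_i\Big(\frac U2|\varphi_i|^4-\mu|\varphi_i|^2\Big)
\end{align}
with $U>0$, so that $\nu(d\rho)=e^{(\mu-2)\rho-U\rho^2/2}d\rho$.

We work on tori with periods $(L,L)$ and $(L,-L)$, with $L$ even and $N=2L^2$ sites. The bond energy and the bond current are
\begin{align}
E=\langle\sqrt{\rho_i\rho_j}\cos\theta_{ij}\rangle,\qquad
\mathcal J_{ij}=\sqrt{\rho_i\rho_j}\sin\theta_{ij}.
\end{align}
The reduced stiffness, or helicity modulus, is
\begin{align}
\rho_s=\limsup_{L\to\infty}\Big[E-\frac1N\Big\langle\Big(\sum_i\mathcal J_{i,i+(1,0)}\Big)^2\Big\rangle\Big]. \label{eq:rhos}
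\end{align}
For the $XY$ model $\rho_s=J_s/T$. With $G(r)=\limsup_L\langle\cos(\theta_0-\theta_{(r,0)})\rangle$ we define
\begin{align}
\eta=\liminf_{r\to\infty,\ r\text{ even}}\ \frac{-\ln G(r)}{\ln r}\in[0,\infty].
\end{align}
McBryan and Spencer proved that $\eta\ge1/(2\pi\beta)$ in the $XY$ model \cite{MS}.

\subsection{Known results used below}
\label{sec:known}

(i) \emph{Ginibre's inequality} \cite{Ginibre}. Consider the weight \eqref{eq:weight} on any finite graph. Let $f$ and $g$ be of the form $\prod_i\rho_i^{p_i}\cos(m\cdot\theta)$, with $p_i\ge0$ and $m$ an integer vector. Then $\langle f\rangle\ge0$ and $\langle fg\rangle\ge\langle f\rangle\langle g\rangle$. In particular, $\langle f\rangle$ increases with every bond coupling.

(ii) \emph{Uniqueness} \cite{BFL}. At every temperature the $2d$ $XY$ model has a single translation invariant Gibbs state, and this state is extremal. Averaging over translations shows that it is also the only periodic Gibbs state. Hence tori and boxes with free boundaries have the same limit.

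(iii) \emph{Critical exponent} (Theorem~1 of Ref.~\cite{OpenAI}). Let $\beta_c=J/T_\text{BKT}$ be the infimum of the couplings at which the $XY$ correlation $G(r)$ has zero exponential decay rate. At $\beta=\beta_c$ one has $\ln G(r)/\ln r\to-1/4$. By (i), it follows that
\begin{align}
\eta\le1/4\quad\text{for all }\beta\ge\beta_c. \label{eq:quarter}
\end{align}

We also use the chessboard estimate \cite{FILS}, which is stated in Appendix~\ref{app:A}.

Bounding $T_\text{BKT}$ by combining the universal jump with an upper bound on the stiffness is an established idea, usually implemented with the kinetic energy \cite{PTR}. Our task is to find a rigorous bound sharp enough to improve on \eqref{eq:AS}.

\section{Mapping onto a local field}
\label{sec:map}

Call a site even or odd according to the parity of the sum of its coordinates. In the $XY$ model an odd spin feels only the local field
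\begin{align}
H=\sum_{j=1}^4e^{i\theta_j},\qquad t=|H|^2\in[0,16],
\end{align}
where $\theta_1,\dots,\theta_4$ are its even neighbours in cyclic order. Integrating over all odd spins leaves one factor
\begin{align}
W(\theta_1,\dots,\theta_4)=I_0(\beta\sqrt t\,) \label{eq:W}
\end{align}
for each of them. The effective action is thus a potential for the amplitude of $H$. The same Bessel function appears in the Hubbard-Stratonovich mapping of Ref.~\cite{DTNE}. Here, however, there is no free parameter and no continuum approximation.

The response of one factor to phase twists is the $4\times4$ matrix
\begin{align}
M_{jk}=-\partial_j\partial_k\ln W .
\end{align}
It annihilates $(1,1,1,1)$. By the lattice symmetries, $\langle M\rangle$ has a double eigenvalue $\kappa_d$ on the dipoles $(1,0,-1,0)$ and $(0,1,0,-1)$, and an eigenvalue $\kappa_q$ on the quadrupole $(1,-1,1,-1)$. We put
\begin{align}
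\kappa_*=\min(\kappa_d,\kappa_q).
\end{align}
The following statement takes the place of the vortex flow.

\begin{lemma}\label{lem:eta}
In the $XY$ model, $\eta\ge1/(2\pi K)$ for every positive $K\ge\kappa_*$.
\end{lemma}

The proof is in Appendix~\ref{app:A}. The bound with $\kappa_d$ is natural, since a slow twist acts as a dipole on each group of four spins. The bound with $\kappa_q$ rests on reflection positivity across the lattice diagonals. Having both lets us work with $\tr M$, which is symmetric under all permutations of the four spins.

\section{Amplitude-phase inequalities}
\label{sec:AP}

We need two general inequalities. The first is a Ward inequality of the type used in Refs.~\cite{Mermin,ASWard}. It says that forces cannot fluctuate less than in a harmonic network of the same mean stiffness.

\begin{lemma}\label{lem:ward}
Let $N$ angles have the weight $\prod_cW_c$, where the cells $c$ connect all sites. Assume that each $W_c$ is smooth, positive and invariant under a common rotation of its angles; it may also depend on amplitudes. Let $F_c=\nabla\ln W_c$ and $M_c=-\nabla^2\ln W_c$ be its angular gradient and Hessian, and let $\Pi$ project orthogonally to the constants. If $\langle M_c\rangle\ge\kappa\Pi$ for all $c$, then
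\begin{align}
\sum_c\langle|F_c|^2\rangle\ge\kappa(N-1).
\end{align}
\end{lemma}

\emph{Proof.} Let $Q$ map a vector $u$ on the sites to the collection $(\Pi u|_c)_c$. It has rank $N-1$. The gradient of the logarithm of the total weight is $\xi=Q^TF$. Integration by parts gives
\[
\langle\xi\xi^T\rangle=Q^T\langle M\rangle Q\ge\kappa\,Q^TQ .
\]
Projecting $F$ onto the range of $Q$ gives $|F|^2\ge\xi^T(Q^TQ)^+\xi$, where $+$ denotes the pseudoinverse. Taking the average proves the claim. $\square$

The second inequality bounds higher harmonics from below. It is the analogue for rotors of an inequality of Regev and Stephens-Davidowitz for lattice Gaussians \cite{RSD}.

\begin{lemma}\label{lem:rep}
Consider the weight \eqref{eq:weight} on any finite graph. For $A=\prod_i\rho_i^{p_i}$ with $p_i\ge0$, and integer vectors $m,n$,
\begin{multline}
\langle A^2\cos((m+n)\cdot\theta)\rangle\,\langle A^2\cos((m-n)\cdot\theta)\rangle\\
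\ge\langle A\cos(m\cdot\theta)\rangle^2\langle A\cos(n\cdot\theta)\rangle^2 . \label{eq:rep}
\end{multline}
\end{lemma}

\emph{Proof.} Two independent copies form a model of the same type on the disjoint union of two graphs. Mark the second copy by primes and apply Ginibre's inequality to
\[
f=AA'\cos(m\cdot(\theta+\theta')),\quad g=AA'\cos(n\cdot(\theta-\theta')).
\]
Averages of sines vanish. Therefore $\langle fg\rangle$ is the left side of \eqref{eq:rep} and $\langle f\rangle\langle g\rangle$ is the right side. $\square$

We now apply Lemma~\ref{lem:ward} to the weights \eqref{eq:W}. There are as many cells as even sites, so as $L\to\infty$ we get $\langle|\nabla W|^2/W^2\rangle\ge\kappa_*$. With $\Delta=\sum_{j=1}^4\partial_j^2$ we also have
\[
\Big\langle\frac{|\nabla W|^2}{W^2}-\frac{\Delta W}{W}\Big\rangle=\langle\tr M\rangle=2\kappa_d+\kappa_q\ge3\kappa_* .
\]
Adding three times the first inequality to the second gives
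\begin{align}
6\kappa_*\le\Big\langle\frac{4|\nabla W|^2}{W^2}-\frac{\Delta W}{W}\Big\rangle . \label{eq:six}
\end{align}

Let $\langle\cdot\rangle_0$ be the state in which one odd site and its four bonds are removed. For functions $O$ of the even spins, $\langle O\rangle=\langle OW\rangle_0/\langle W\rangle_0$. Hence, for any constant $C$,
\begin{align}
6(\kappa_*-C)\langle W\rangle_0&\le\langle\mathcal L\rangle_0, \label{eq:cav}\\
\mathcal L&\equiv\frac{4|\nabla W|^2}{W}-\Delta W-6CW. \label{eq:L}
\end{align}
The state $\langle\cdot\rangle_0$ is a limit of finite ferromagnets, so Ginibre's inequality and Lemma~\ref{lem:rep} hold in it. It is also symmetric under the point group of the removed site.

\section{Results}
\label{sec:res}

\subsection{$\bm{|\varphi|^4}$ model}

We first apply the two lemmas to single bonds. This covers both models.

\begin{theorem}\label{thm:1}
Put $\bar\rho=\beta$ for the $XY$ model, and
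\[
\bar\rho=\frac{\mu_++\sqrt{\mu_+^2+4U}}{2U},\qquad\mu_+=\max(\mu,0),
\]
for the $|\varphi|^4$ model. Let $\mathcal K$ be the positive root of
\begin{align}
\mathcal K^4+\bar\rho^{\,2}\mathcal K=\bar\rho^{\,4}. \label{eq:quartic}
\end{align}
Then $\rho_s\le\mathcal K$ and $\eta\ge1/(2\pi\mathcal K)$.
\end{theorem}

\emph{Proof.} We first show that $\langle\rho^2\rangle\le\bar\rho^{\,2}$, which is trivial for the $XY$ model. For the $|\varphi|^4$ model, integration by parts in $\rho_i$ gives
\[
U\langle\rho^2\rangle=1+\mu\langle\rho\rangle-2(\langle\rho\rangle-E)\le1+\mu_+\langle\rho^2\rangle^{1/2},
\]
because $E\le\langle\rho\rangle$. This is the required bound.

Next take the $2N$ bonds as the cells in Lemma~\ref{lem:ward}. Then $|F_c|^2=2\mathcal J^2$ and $\langle M_c\rangle=2E\,\Pi$, so $E(1-1/N)\le2\langle\mathcal J^2\rangle$. Lemma~\ref{lem:rep}, with $A=\sqrt{\rho_i\rho_j}$ and $m\cdot\theta=n\cdot\theta=\theta_{ij}$, gives
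\[
2\langle\mathcal J^2\rangle=\langle A^2\rangle-\langle A^2\cos2\theta_{ij}\rangle\le\langle A^2\rangle-\frac{E^4}{\langle A^2\rangle}.
\]
The right side increases with $\langle A^2\rangle$, which is at most $\bar\rho^{\,2}$. Therefore
\begin{align}
\limsup_{L\to\infty}E\le\mathcal K, \label{eq:EK}
\end{align}
and \eqref{eq:rhos} gives $\rho_s\le\mathcal K$. The bound on $\eta$ follows from \eqref{eq:EK}, as shown in Appendix~\ref{app:A}. $\square$

No decoupling of amplitude and phase enters this proof. At large density $\mathcal K=\bar\rho-\frac14+O(1/\bar\rho)$. The condition $\mathcal K<2/\pi$ holds for $\bar\rho<0.913$. In the $|\varphi|^4$ model we thus have $\eta>1/4$ whenever $\mu\ge0$ and $U>1.2+1.1\mu$. The bound is mainly useful at strong coupling. It does not resolve the logarithmic shift of the critical chemical potential at small $U$.

\subsection{$\bm{XY}$ model}

For the $XY$ model, Theorem~\ref{thm:1} states that at every temperature
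\begin{align}
\Big(\frac{J_s}{J}\Big)^4+\frac TJ\,\frac{J_s}{J}\le1 .
\end{align}
At low temperature this reads
\[
\frac{J_s}{J}\le1-\frac{T}{4J}-\frac{T^2}{32J^2}+O(T^3).
\]
The linear term is the spin-wave slope to which Ref.~\cite{DTNE} tunes its mapping. With \eqref{eq:quarter}, Theorem~\ref{thm:1} already gives $T_\text{BKT}<1.096\,J$. Including the amplitude fluctuations of the local field $H$ gives our main result.

\begin{theorem}\label{thm:2}
At $\beta^2=0.962$ one has $\kappa_*<0.6366<2/\pi$. Consequently $\eta>1/4$ for all $T\ge1.02\,J$. By \eqref{eq:quarter}, $\beta_c>0.9808$ and $T_\text{BKT}<1.02\,J$.
\end{theorem}

\emph{Proof.} Set $\beta^2=0.962$ and $C=0.6366$. By \eqref{eq:cav} it is enough to show that $\langle\mathcal L\rangle_0<0$. Define
\begin{multline}
D=(\cos\theta_{12}-\cos\theta_{34})^2+(\cos\theta_{13}-\cos\theta_{24})^2\\
+(\cos\theta_{14}-\cos\theta_{23})^2 .
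\end{multline}
Appendix~\ref{app:B} shows that, for all values of the four angles,
\begin{align}
\mathcal L&\le P(t)-(0.435+0.0675\,t)D, \label{eq:poly}\\
P(t)&=-5.7436+2.5701\,t-0.1866\,t^2\nonumber\\
&\quad+0.00962\,t^3-0.000619\,t^4. \nonumber
\end{align}

\begin{table*}[t]
\caption{Fourier coefficients of the terms in Eq.~\eqref{eq:poly}. Each row stands for all vectors obtained from $m$ by permutations and an overall sign. The last column is the coefficient of the whole right side. Vectors not listed occur only in $t^4$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrrr}
$m$ & number & $t$ & $t^2$ & $t^3$ & $t^4$ & $D$ & $tD$ & $\ell(m)$\\ \hline
$(0,0,0,0)$ & 1 & 4 & 28 & 256 & 2716 & 3 & 12 & $-2.021484$\\
$(1,-1,0,0)$ & 12 & 1 & 12 & 141 & 1720 & 0 & $5/4$ & $+0.538265$\\
$(1,1,-1,-1)$ & 6 & 0 & 4 & 72 & 1056 & $-1$ & $-4$ & $-0.002424$\\
$(2,-1,-1,0)$ & 24 & 0 & 2 & 42 & 684 & 0 & $-1/2$ & $-0.358806$\\
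$(2,-2,0,0)$ & 12 & 0 & 1 & 24 & 436 & $1/4$ & 1 & $-0.401854$\\
$(2,1,-1,-2)$ & 24 & 0 & 0 & 9 & 240 & 0 & $-3/4$ & $-0.011355$\\
$(3,-1,-1,-1)$ & 8 & 0 & 0 & 6 & 168 & 0 & 0 & $-0.046272$\\
$(3,-2,-1,0)$ & 48 & 0 & 0 & 3 & 100 & 0 & $1/4$ & $-0.049915$\\
$(3,-3,0,0)$ & 12 & 0 & 0 & 1 & 40 & 0 & $1/4$ & $-0.032015$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Write the right side of \eqref{eq:poly} as $\sum_m\ell(m)\cos(m\cdot\theta)$. Since $t=4+\sum_{j\ne k}e^{i\theta_{jk}}$, multiplication by $t$ acts on Fourier coefficients as
\[
\hat f(m)\mapsto4\hat f(m)+\sum_{j\ne k}\hat f(m+e_j-e_k),
\]
where $e_j$ are the unit vectors of $\mathbb Z^4$. This generates Table~\ref{tab}. The vectors missing from the table have $\ell(m)\le0$, because $t^4$ has nonnegative coefficients and enters with a minus sign. Thus $\ell(m)$ is positive only for the twelve vectors $e_j-e_k$.

Let $g(m)=\langle\cos(m\cdot\theta)\rangle_0\ge0$. On the vectors $e_j-e_k$ it takes a value $g_a$ for adjacent and a value $g_o$ for opposite neighbours. Its mean over these vectors is
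\[
\bar g=(2g_a+g_o)/3 .
\]
Two adjacent neighbours are joined by a path of two bonds that avoids the removed site. Deleting all other bonds gives $g_a\ge[I_1(\beta)/I_0(\beta)]^2>0.1$. Hence $y=g_o/g_a$ lies in $(0,10)$.

Lemma~\ref{lem:rep} with $m=n$ gives $g(2m)\ge g(m)^4$. By convexity, the mean of $g$ over the class of $(2,-2,0,0)$ is at least $\bar g^4$. The same lemma gives
\[
g(2e_i-e_j-e_k)\ge\frac{g(e_i-e_j)^2\,g(e_i-e_k)^2}{g(e_j-e_k)} .
\]
For each $i$, one of the three pairs $\{j,k\}$ is opposite and two are adjacent. The mean of $g$ over the class of $(2,-1,-1,0)$ is therefore at least
\[
\frac13\Big(\frac{g_a^4}{g_o}+2g_ag_o^2\Big)=\bar g^3+g_a^3\,\frac{(1-y)^2(9+10y-y^2)}{27y}\ge\bar g^3 .
\]

All remaining terms with $m\ne0$ are nonpositive and can be dropped. Rounding upward, we find $\langle\mathcal L\rangle_0\le h(\bar g)$, where
\begin{align}
h(g)=-2.021+6.46\,g-8.611\,g^3-4.822\,g^4 .
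\end{align}
This function is concave for $g\ge0$, with $h(0.435)<-0.092$ and $-0.016<h'(0.435)<0$. It follows that $h(g)<-0.08$ for all $g\ge0$, and so $\kappa_*<C$.

Lemma~\ref{lem:eta} now gives $\eta\ge1/(2\pi C)>1/4$ at $\beta=\sqrt{0.962}>0.9808$. By Ginibre's inequality the same holds at all smaller $\beta$. $\square$

Above $T_\text{BKT}$ the correlations decay exponentially \cite{vEL}, so Theorem~\ref{thm:2} establishes a finite correlation length for all $T\ge1.02\,J$. The rigorous upper bounds on $T_\text{BKT}/J$ are now:
\begin{enumerate}
\item[a.] comparison with the Ising model \cite{AS}: $1.135$;
\item[b.] single bonds, Theorem~\ref{thm:1}: $1.096$;
\item[c.] one sublattice integrated out, Theorem~\ref{thm:2}: $1.020$.
\end{enumerate}

\section{Conclusions}
\label{sec:concl}

We have shown that the strategy of renormalizing the stiffness first and invoking the BKT criterion afterwards has a rigorous counterpart, in which every step errs in a known direction. It yields closed-form bounds for the $XY$ and $|\varphi|^4$ models at all couplings. For the $XY$ model it yields $T_\text{BKT}<1.02\,J$, which to our knowledge is the first improvement on the Aizenman-Simon bound.

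Two ingredients make a calculation by hand possible. Diagonal reflection positivity reduces the problem to a permutation symmetric function of four angles. The two-copy inequality then reduces the average of that function to a quartic polynomial in one variable.

We attribute the remaining distance to $0.893\,J$ mainly to the screening by vortex pairs larger than the integrated cell, which our bound ignores. Larger cells should recover part of it. A lower bound on $T_\text{BKT}$ of comparable quality, and a sharp bound for the weakly coupled $|\varphi|^4$ model, require other ideas.

\appendix

\section{Complex rotation and chessboard estimate}
\label{app:A}

We prove Lemma~\ref{lem:eta} and the bound on $\eta$ in Theorem~\ref{thm:1}.

\emph{Cells.} Let $u$ and $v$ be the sum and the difference of the two lattice coordinates. The lines $u\in\mathbb Z$ and $v\in\mathbb Z$ cut the torus into $4L^2$ small cells, each having one bond as a diagonal. The lines $u\in2\mathbb Z$ and $v\in2\mathbb Z$ cut it into $L^2$ large cells, each with an odd site at the centre and its neighbours at the corners. Reflections in these lines preserve both sublattices, and the product measure on the spins is reflection positive for them.

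For either family of $N_c$ cells, let $f_c$ be complex functions of the spins at the corners of $c$. The chessboard estimate \cite{FILS} states that
\begin{align}
\Big|\int\prod_cf_c\Big|\le\prod_c\Big(\int\prod_{c'}f_{c\to c'}\Big)^{1/N_c}. \label{eq:chess}
\end{align}
Here $f_{c\to c'}$ is $f_c$ carried to $c'$ by successive reflections, with a complex conjugation at each step.

\emph{Shift.} Let $x=(r,0)$ with $r$ even. Following Ref.~\cite{MS}, we replace $\theta_j$ by $\theta_j+ia_j$ in the numerator of $\langle e^{i(\theta_0-\theta_x)}\rangle$, with
\begin{align*}
a_j&=\gamma\,[\psi(j)-\psi(j-x)],\\
\psi(j)&=\max\Big(0,\ln\frac{r}{4\max(|j|,r_0)}\Big).
\end{align*}
This produces a factor $e^{-(a_0-a_x)}$, where $a_0-a_x=2\gamma\ln r+O(1)$. Let $s_b$ be the value of $a$ at the even end of the bond $b$ minus its value at the odd end. For large $r$ we have
\[
|s_b|\le\gamma/r_0,\qquad\sum_bs_b^2=4\pi\gamma^2\ln r+O(1).
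\]
At fixed $r$ only finitely many $s_b$ are nonzero, so $L\to\infty$ can be taken factor by factor in \eqref{eq:chess}.

We show below that, for $K$ equal to $\mathcal K$ or, in the $XY$ model, to $\kappa_q$ or $\kappa_d$,
\begin{align}
\ln G(r)\le\big[-2\gamma+2\pi(K+\delta)\gamma^2\big]\ln r+O(1), \label{eq:goal}
\end{align}
where $\delta\to0$ as $r_0\to\infty$. The inequality remains true if $K$ is increased. Choosing $\gamma=1/(2\pi K)$ then gives $\eta\ge1/(2\pi K)$ for $K>0$, which proves both claims.

\emph{Case $K=\mathcal K$.} Take absolute values after the shift. This multiplies the coupling of the bond $b$ by $\cosh s_b$. Apply \eqref{eq:chess} to the small cells. Each bond contributes the $4L^2$-th root of a partition function with all couplings multiplied by $\cosh s_b$, divided by the original one.

The logarithm of the partition function is convex in the coupling. Hence the logarithm of this contribution is at most $(\cosh s_b-1)E'$, where $E'$ is the average of $\sqrt{\rho_i\rho_j}\cos\theta_{ij}$ in the modified model. Rescaling $\rho$ brings that model to the form \eqref{eq:weight}, with parameters changed by $O(s_b^2)$. By \eqref{eq:EK}, $\limsup_LE'\le\mathcal K+o(1)$ as $s_b\to0$. Summing over the bonds gives \eqref{eq:goal}.

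\emph{Two facts for the $XY$ model.} The function $W$ is entire, and $W\ge1$ for real angles. Uniformly in $\theta$, for small real $w\in\mathbb R^4$,
\begin{align}
|W(\theta+iw)|\le W(\theta)\exp\big[\tfrac12w^TM(\theta)w+O(|w|^4)\big]. \label{eq:absW}
\end{align}

Next, let $\sum_cO_c$ be a sum over large cells of continuous functions, periodic with a fixed period and taken from a fixed finite-dimensional space. The pressure
\[
p(O)=\lim_{L\to\infty}L^{-2}\ln\big\langle e^{\sum_cO_c}\big\rangle
\]
is convex, and its tangents at $O=0$ are given by the periodic Gibbs states \cite{Israel}. By fact (ii) of Sec.~\ref{sec:known} the tangent is unique. Hence
\begin{align}
p(O)=\overline{\langle O_c\rangle}+o(\|O\|), \label{eq:press}
\end{align}
where the bar is the mean over one period.

\emph{Case $K=\kappa_q$.} Apply \eqref{eq:chess} to the small cells without taking absolute values. The cell functions are
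\[
f_b=\exp[\beta\cos(\theta_\text{even}-\theta_\text{odd}+is_b)].
\]
Attach each of the factors $e^{i\theta_0}$ and $e^{-i\theta_x}$ to one cell that contains its site. These factors drop out on the right side of \eqref{eq:chess}, since the four cells around any even site carry two copies and two conjugate copies.

Each reflection exchanges horizontal and vertical bonds, and conjugation reverses the sign of $s_b$. The reflected pattern therefore has $s_b$ on all bonds of one orientation and $-s_b$ on the others. Integrating over the odd spins gives
\[
\prod_cW(\theta+is_b\epsilon),\qquad\epsilon=\pm(1,-1,1,-1).
\]
Since $\epsilon^T\langle M\rangle\epsilon=4\kappa_q$, Eqs.~\eqref{eq:absW} and \eqref{eq:press} show that the bond $b$ contributes at most
\[
\tfrac14\big[2\kappa_qs_b^2+o(s_b^2)\big]
\]
to $\ln G$. Summing over the bonds gives \eqref{eq:goal}.

\emph{Case $K=\kappa_d$.} Integrate over the odd spins first, then shift the even spins and take absolute values. The large cell $c$ carries the function $|W(\theta+iw_c)|$, where $w_c$ is the restriction of $a$ to its corners with the mean subtracted.

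Apply \eqref{eq:chess} to the large cells. The quadratic form $\langle M\rangle$ is invariant under the reflections. By \eqref{eq:absW} and \eqref{eq:press}, the cell $c$ contributes at most
\[
\tfrac12\kappa_d|w_c^d|^2+\tfrac12\kappa_q|w_c^q|^2+o(|w_c|^2)
\]
to $\ln G$, where $w_c^d$ and $w_c^q$ are the dipole and quadrupole parts of $w_c$.

At distance $R$ from $0$ or $x$, the quadrupole part is a second difference of the logarithm and is $O(R^{-2})$. The exceptions are $O(R)$ cells on each of the circles $R=r_0$ and $R=r/4$, where it is $O(R^{-1})$. Thus $\sum_c|w_c^q|^2=O(1)$. Moreover, $\sum_c|w_c^d|^2=4\pi\gamma^2\ln r+O(1)$, since $|w_c^d|^2\simeq2|\nabla a|^2$ and each cell has area two. This proves \eqref{eq:goal} in the last case.

\section{Proof of the polynomial bound}
\label{app:B}

Put $B=\beta^2=0.962$ and $z=Bt/4=0.2405\,t$, so that $0\le z\le3.848$ and $W=\sum_kz^k/(k!)^2$. Dots denote derivatives with respect to $z$. Expansion in cosines gives
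\[
\Delta t=8-2t,\qquad|\nabla t|^2=t(16-t)-4D .
\]
Hence Eq.~\eqref{eq:L} becomes
\begin{align}
\mathcal L=\frac{B^2}{16}|\nabla t|^2\Big(\frac{4\dot W^2}{W}-\ddot W\Big)+2(z-B)\dot W-6CW. \label{eq:L2}
\end{align}

\emph{Step 1.} We claim that, for $0\le z\le4$,
\begin{align}
\dot W^2/W\le\vartheta(z)\equiv1+0.065\,z+z^2/18 . \label{eq:theta}
\end{align}
The product formula for Bessel functions gives $\dot W^2=\sum_k\sigma_kz^k$, with
\[
\sigma_0=1,\qquad\frac{\sigma_{k+1}}{\sigma_k}=\frac{2(2k+3)}{(k+1)(k+2)(k+3)} .
\]
Then $\vartheta W-\dot W^2=\sum_{k\ge1}c_kz^k$, where
\begin{align*}
c_1&=0.065, & c_2&=0.065-\tfrac19,\\
c_3&=\tfrac{0.065}4-\tfrac1{72}, & c_4&=\tfrac{0.065}{36}+\tfrac1{960}.
\end{align*}
The cubic $c_1+c_2z+c_3z^2+c_4z^3$ is convex for $z\ge0$. Its tangent at $z=2$ is $(4-z)/400$, so it is nonnegative on $[0,4]$.

For the remaining terms,
\[
c_5>1.97\times10^{-4},\quad c_6>-1.6\times10^{-5},\quad c_7>-3.1\times10^{-6}.
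\]
For $k\ge8$ we use $c_k>-\sigma_k$, with $\sigma_8<3.4\times10^{-7}$ and $\sigma_{k+1}/\sigma_k<0.04$. On $[0,4]$ this gives
\[
\sum_{k\ge5}c_kz^{k-5}>(1.97-0.64-0.50-0.26)\times10^{-4}>0,
\]
which proves \eqref{eq:theta}.

\emph{Step 2.} Since $|\nabla t|^2\ge0$, we may insert \eqref{eq:theta} in \eqref{eq:L2}. Using $B^2t(16-t)/16=z(4B-z)$, we obtain
\begin{align}
\mathcal L\le\mathcal R(z)-\frac{B^2}4(4\vartheta-\ddot W)D, \label{eq:L3}
\end{align}
where
\begin{multline*}
\mathcal R(z)=4z(4B-z)\vartheta(z)\\
+\sum_{k\ge0}\frac{z^k}{(k!)^2}\Big[k(k+1)-2B\,\frac{2k+1}{k+1}-6C\Big].
\end{multline*}
The terms with $k\ge5$ are positive. Their sum divided by $z^5$ is largest at $z=3.848$, where it equals
\[
(15.73+2.57+0.28+0.02+\dots)\times10^{-4}<0.00187 .
\]
Also $z^5\le8z^4-20z^3+16z^2$, because the difference is $z^2(z-2)^2(4-z)\ge0$. Collecting terms,
\begin{multline*}
\mathcal R\le-5.7436+10.6864\,z-3.22616\,z^2\\
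+0.69142\,z^3-0.18518\,z^4 .
\end{multline*}
Substituting $z=0.2405\,t$ and rounding each coefficient upward gives $\mathcal R\le P(t)$.

\emph{Step 3.} On the same interval,
\[
\ddot W=\sum_k\frac{z^k}{k!\,(k+2)!}\le\frac12+\frac z6+\frac{z^2}{36},
\]
since the terms with $k\ge2$, divided by $z^2$, sum to less than $0.0272$ at $z=3.848$. Therefore
\begin{align*}
\frac{B^2}4(4\vartheta-\ddot W)&\ge0.8097+0.00519\,t+0.0026\,t^2\\
&\ge0.435+0.0675\,t,
\end{align*}
where the last step uses $t^2\ge24t-144$. As $D\ge0$, inserting this in \eqref{eq:L3} proves \eqref{eq:poly}.

\end{document}
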